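\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Y}{\Lambda^{2}_{-}S^{4}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\ii}{\mathbf{i}}

\title{Short Proofs of Kawai's Theorems on Coassociative Submanifolds of $\Lambda^{2}_{-}S^{4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawai showed that the Bryant--Salamon $G_2$-manifold $\Y$ contains no homogeneous coassociative submanifold other than the zero section. We deduce this from one application of Stokes' theorem, using the fact that the bundle projection decreases volume. No list of subgroups or orbits is needed, and the metric is never differentiated. We also derive Kawai's four cohomogeneity one constructions from a single identity for the $G_2$-structure.
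\end{abstract}

\section{Introduction}

Coassociative submanifolds were introduced by Harvey and Lawson \cite{HL}. They are the expected fibers in the $G_2$ version of the Strominger--Yau--Zaslow picture of mirror symmetry \cite{SYZ}, and the complete $G_2$-manifolds of Bryant and Salamon \cite{BS} are among the few curved spaces where they can be written down.

In $\Y$, Karigiannis and Min-Oo \cite{KM} found examples which are vector bundles over surfaces. Kawai \cite{K} classified the homogeneous examples and constructed four families of cohomogeneity one. Karigiannis and Lotay \cite{KL} later studied one of these families as a coassociative fibration.

The manifold $\Y$ carries torsion-free $G_2$-structures $(\varphi_\lambda,g_\lambda)$, $\lambda>0$ (Proposition \ref{BS}), with automorphism group $\SO(5)$ \cite{Sal}. A submanifold is {\bf homogeneous} if it is an orbit of a Lie subgroup of this group. Our main purpose is to give a simple proof of the following.

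\begin{thm}[{\cite[Theorem 1.1]{K}}]\label{main}
For every $\lambda>0$, the zero section $S^4$ is the only homogeneous coassociative submanifold of $(\Y,\varphi_\lambda,g_\lambda)$.
\end{thm}

The proof in \cite{K} classifies the closed connected subgroups of $\SO(5)$ of dimension at least three, finds the orbits of all seven of them, and evaluates $\varphi_\lambda$ on the 4-dimensional orbits. The shortest earlier proof that we know is due to Tsai and Wang \cite[Theorem 5.5]{TW}. They compute the Levi-Civita connection of $g_\lambda$, use it to show that the squared fiber norm is strictly convex off the zero section, and conclude that every compact minimal submanifold lies in $S^4$. The uniqueness of the compact coassociative submanifold, which had been stated in \cite[Remark 1]{O}, follows; see \cite[Section 3.1]{LO}.

We obtain this uniqueness directly from the definition of a calibration. Let $\pi$ be the projection onto the zero section and $r$ the fiber radius. For a compact coassociative submanifold $L$,
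\[
\int_L \vol_L=\int_L *\varphi_\lambda=\int_L \pi^*(*\varphi_\lambda)\le\int_L\frac{\lambda}{\lambda+r^2}\,\vol_L ,
\]
so $r=0$ on $L$. The inequality is read off from the formula for $g_\lambda$. The connection, the Hessian, the minimal submanifold equation and the maximum principle are not used. The two equalities are the standard comparison argument of \cite{HL}, and comparing a minimizer with its image under a distance decreasing retraction is a classical device. Our observation is that $\pi$ is such a retraction. The argument does not recover the result of \cite{TW} for minimal submanifolds which are not calibrated.

Next, we shorten the proofs of the other four theorems of \cite{K}. There each action is treated by a separate evaluation of $\varphi_\lambda$ on Killing fields, and two of the resulting O.D.E.s are solved by computer algebra. We use one identity (Lemma \ref{key}), in which the first integrals can be seen by hand.

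In the statements, $(x_1,\dots,x_5)$ are the coordinates of $\R^5\supset S^4$, and $(a_1,a_2,a_3)$ are the fiber coordinates given by the frame attached to the action in Section \ref{frames}. We put $r^2=\sum a_i^2$ and $s=(\lambda+r^2)^{1/4}$. The sign $\sqcup$ denotes a union of disjoint pieces, whose closures may meet. Remark \ref{compare} translates the formulas into those of \cite{K}.

\begin{thm}[Case of $\SO(3)\times\SO(2)$]\label{thm32}
Put
\[
G(a_1,x_1)=2\int_0^{a_1}(\lambda+y^2)^{1/4}dy-2a_1(\lambda+a_1^2)^{1/4}(1-x_1^2).
\]
For $C\in\R$, let $M_C$ be the union of the $\SO(3)\times\SO(2)$-orbits of the points
\[
\Big(\big(x_1,0,0,\sqrt{1-x_1^2},0\big),(a_1,0,0)\Big),\qquad G(a_1,x_1)=C,\quad 0<x_1\le1 .
\]
When $C=0$, include also the circle of the zero section which the condition $x_1>0$ omits. Then $M_C$ is coassociative. Topologically it is $(S^2\times\R^2)\sqcup(S^2\times S^1\times\R_{>0})$ if $C\ne0$. If $C=0$, it consists of the zero section and two copies of $S^2\times S^1\times\R_{>0}$.
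\end{thm}

\begin{thm}[Case of $\SU(2)\subset\SO(4)$]\label{thmsu2}
Put
\[
F(r,x_5)=6\int_0^{\sqrt r}(\lambda+y^4)^{1/8}dy-3(1+x_5)\sqrt{rs}.
\]
For $C\in\R$ and $v\in S^2$, let $M_{C,v}$ be the union of the $\SU(2)$-orbits of the points
\[
\Big(\big(\sqrt{1-x_5^2},0,0,0,x_5\big),rv\Big),\qquad F(r,x_5)=C,\quad r\ge0,\quad |x_5|\le1 .
\]
Then $M_{C,v}$ is coassociative. Topologically it is $\R^4$ if $C>0$, $S^4\sqcup(S^3\times\R_{>0})$ if $C=0$, and $\mathcal{O}_{\mathbb{C}P^1}(-1)$ if $C<0$.
\end{thm}

\begin{thm}[Case of $\SO(3)\times\{I_2\}$]\label{thmso3}
For $C,D\ge0$ and $E\in\R$, let $M_{C,D,E}$ be the union of the $\SO(3)$-orbits of the points
\[
\big((x_1,0,0,x_4,x_5),(a_1,a_2,0)\big),\qquad (sx_4)^4=C,\quad (sx_5)^4=D,\quad a_1x_1=E,
\]
where $x_1\geq 0$. Then $M_{C,D,E}$ is coassociative. It has $1$, $2$ or $4$ components according as none, one or both of $C,D$ are positive. Each component is smooth and homeomorphic to $TS^2$, unless $E=0$ and $\sqrt C+\sqrt D=\sqrt\lambda$. In that case each is homeomorphic to the cone over $\SO(3)$ and has one conical singularity, which is desingularized by nearby members of the family.
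\end{thm}

\begin{thm}[Case of irreducible $\SO(3)$]\label{thmirr}
Let $c(t)=((x_1,0,0,0,x_5),(a_1,a_2,a_3))$ be a regular curve in $\Y$ with $x_1>0$ and $|x_5|<1/2$. Put
\[
p_1=1+x_5+\sqrt3x_1,\qquad p_2=1-2x_5,\qquad p_3=1+x_5-\sqrt3x_1 .
\]
Suppose that, for each cyclic permutation $(i,j,k)$ of $(1,2,3)$,
\begin{equation}\label{irrode}
\frac{d}{dt}(s\,a_i\,p_jp_k)+s\,p_i\,\dot a_i=0 .
\end{equation}
Then the orbits through $c$ of the irreducible $\SO(3)$-action form an immersed coassociative submanifold.
\end{thm}

Section 2 recalls calibrations, and Section 3 describes $\varphi_\lambda$ and the frames. Theorem \ref{main} is proved in Section 4, which can be read immediately after Proposition \ref{BS}. Theorems \ref{thm32}--\ref{thmirr} are proved in Section 5.

\section{Preliminaries}

Let $(Y,\varphi,g)$ be a $G_2$-manifold, so that $d\varphi=0$ and $d*\varphi=0$. Submanifolds are nonempty and have no boundary.

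\begin{definition}
An oriented 4-dimensional submanifold $L\subset Y$ is {\bf coassociative} if $*\varphi|_L=\vol_L$.
\end{definition}

\begin{lem}[\cite{HL}]\label{cal}
The form $*\varphi$ is a calibration: $*\varphi|_V\le\vol_V$ for every oriented tangent 4-plane $V$. A 4-dimensional submanifold $L$ is coassociative for some orientation exactly when $\varphi|_L=0$.
\end{lem}

In the cohomogeneity one method of Hsiang and Lawson \cite{HsL}, one sweeps out $L$ by a group $K$ of automorphisms and a curve $c:I\to Y$ transverse to 3-dimensional orbits. By Lemma \ref{cal}, $L$ is coassociative if $f^*\varphi=0$, where $f:K\times I\to Y$ is given by $f(h,t)=h\cdot c(t)$.

\section{Geometry of $\Y$}

\subsection{The $G_2$-structure}

Let $\pi:\Y\to S^4$ be the projection to the unit sphere, which we identify with the zero section. The Levi-Civita connection of $S^4$ splits the tangent bundle of $\Y$ as $\mathcal H\oplus\mathcal V$, and the zero section is tangent to $\mathcal H$. Let $g_{\mathcal H}$ be the pullback of the round metric. Let $g_{\mathcal V}$, $\vol_{\mathcal V}$ and $r$ be the metric, volume form and radius of the fibers, and let $\tau$ be the tautological 2-form.

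\begin{prop}[Bryant and Salamon \cite{BS}]\label{BS}
For $\lambda>0$ and $s=(\lambda+r^2)^{1/4}$, the pair
\[
\varphi_\lambda=2s\,d\tau+s^{-3}\vol_{\mathcal V},\qquad g_\lambda=2s^2g_{\mathcal H}+s^{-2}g_{\mathcal V}
\]
makes $\Y$ a $G_2$-manifold.
\end{prop}

Our normalizations are those of \cite{K}. From now on $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Let $e_0,\dots,e_3\in\R^5$ be an orthonormal frame at $x\in S^4$ with $\det(x,e_0,\dots,e_3)=1$, and let $e^0,\dots,e^3$ be the dual coframe. The forms $\omega_i=e^0\wedge e^i-e^j\wedge e^k$ define fiber coordinates $a_i$, with $r^2=\sum a_i^2$.

The forms $\gamma_{\mu\nu}=\langle de_\mu,e_\nu\rangle$ satisfy $\nabla e^\mu=\sum_\nu\gamma_{\mu\nu}\otimes e^\nu$ and $d\gamma_{\mu\nu}=\sum_\rho\gamma_{\mu\rho}\wedge\gamma_{\rho\nu}-e^\mu\wedge e^\nu$. If we set
\begin{equation}\label{defA}
A_i=\langle de_j,e_k\rangle-\langle de_0,e_i\rangle ,
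\end{equation}
these give the well-known equations (cf.\ \cite{AHS,BS})
\begin{equation}\label{str}
\nabla\omega_i=A_k\otimes\omega_j-A_j\otimes\omega_k,\qquad \omega_i=dA_i+A_j\wedge A_k .
\end{equation}
Thus $\tau=\sum a_i\omega_i$ and $\vol_{\mathcal V}=b_1\wedge b_2\wedge b_3$, where $b_i=da_i+a_kA_j-a_jA_k$.

\subsection{Equivariant frames}\label{frames}

Let $n_1,n_2,n_3$ be the columns of a variable element of $\SO(3)$. Put $\sigma_i=\langle dn_j,n_k\rangle$ and $\sigma_{jk}=\sigma_j\wedge\sigma_k$. Then
\[
dn_i=\sigma_kn_j-\sigma_jn_k,\qquad d\sigma_i=-\sigma_{jk}.
\]
The three frames below are oriented, orthonormal and equivariant. The fiber coordinates in Section 1 refer to their values at the identity of the group.

\subsubsection{Frame for $\SO(3)\times\SO(2)$ and $\SO(3)\times\{I_2\}$}
Write $\R^5=\R^3\oplus\mathbb C$ and $x_4+\ii x_5=we^{\ii\theta}$ with $w\geq 0$. At $x=(x_1n_1,we^{\ii\theta})$, where $x_1^2+w^2=1$, take
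\[
e_0=(n_2,0),\quad e_1=(n_3,0),\quad e_2=(-wn_1,x_1e^{\ii\theta}),\quad e_3=(0,\ii e^{\ii\theta}).
\]
By (\ref{defA}),
\begin{equation}\label{A1}
A_1=x_1d\theta-\sigma_1,\qquad A_2=-w\sigma_3,\qquad A_3=-w\sigma_2 .
\end{equation}

\subsubsection{Frame for $\SU(2)$}
Write $\R^5=\mathbb H\oplus\R$, and let $\epsilon_1,\epsilon_2,\epsilon_3$ be the imaginary units. The group $\SU(2)$ acts by right multiplication by unit quaternions $q$. Here we define $\sigma_i$ by $dq=-\frac12\sum\sigma_i\epsilon_iq$, so that again $d\sigma_i=-\sigma_{jk}$. At $x=(x_1q,x_5)$, take $e_0=(x_5q,-x_1)$ and $e_i=(\epsilon_iq,0)$. Then $\langle de_j,e_k\rangle=\sigma_i/2$ and $\langle de_0,e_i\rangle=-x_5\sigma_i/2$, so
\begin{equation}\label{A2}
A_i=u\sigma_i,\qquad u=(1+x_5)/2 .
\end{equation}

\subsubsection{Frame for irreducible $\SO(3)$}
The group acts by conjugation on traceless symmetric $3\times3$ matrices $X$, with $|X|^2={\rm tr}(X^2)/2$. As in \cite{K}, we identify $X$ with
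\[
(X_{11}+X_{22}/2,\,-X_{13},\,X_{23},\,X_{12},\,-\sqrt3X_{22}/2)\in\R^5 .
\]
Then $(x_1,0,0,0,x_5)={\rm diag}(\ell_1,\ell_2,\ell_3)$, where $1+\sqrt3\ell_i=p_i$. At $x=\sum\ell_i\,n_i{}^tn_i$, take
\[
e_0=\sum m_i\,n_i{}^tn_i,\qquad e_i=n_j{}^tn_k+n_k{}^tn_j,\qquad\mbox{where } m_i=(\ell_k-\ell_j)/\sqrt3 .
\]
Then $\langle de_j,e_k\rangle=-\sigma_i$ and $\langle de_0,e_i\rangle=(m_j-m_k)\sigma_i=\sqrt3\ell_i\sigma_i$, so
\begin{equation}\label{A3}
A_i=-p_i\sigma_i .
\end{equation}
Diagonal connections of this kind are familiar from equivariant Yang--Mills theory on $S^4$; see \cite{SS}.

\section{Homogeneous coassociative submanifolds}

\begin{prop}\label{cpt}
Every compact coassociative submanifold $L\subset\Y$ is the zero section.
\end{prop}

\begin{proof}
Regard $\pi$ as a map from $\Y$ to itself. Since $s^2=\sqrt\lambda$ on the zero section,
\[
\pi^*g_\lambda=2\sqrt\lambda\,g_{\mathcal H}\le\frac{\sqrt\lambda}{s^2}\,g_\lambda .
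\]
Hence $d\pi$ multiplies 4-dimensional volumes by at most $\lambda/s^4=\lambda/(\lambda+r^2)$. The map $\pi$ is homotopic to the identity by scaling the fibers, and $*\varphi_\lambda$ is closed. Stokes' theorem and the calibration inequality therefore give
\[
\int_L \vol_L=\int_L *\varphi_\lambda=\int_L \pi^*(*\varphi_\lambda)\le\int_L\frac{\lambda}{\lambda+r^2}\,\vol_L .
\]
So $r=0$ on $L$. A compact 4-dimensional submanifold of $S^4$ is open and closed, and thus $L=S^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The zero section is an $\SO(5)$-orbit. It is coassociative because $\tau$ and $\vol_{\mathcal V}$ restrict to zero on it. Conversely, an orbit of a closed subgroup of $\SO(5)$ is compact, so Proposition \ref{cpt} applies. This settles the case treated in \cite{K}.

Subgroups which are not closed give nothing more. Indeed, we may work with one component of the orbit at a time, so it is enough to see that a connected Lie subgroup $H\subset\SO(5)$ with $\dim H\ge4$ is closed. Let $\mathfrak h\subset\mathfrak k$ be the Lie algebras of $H$ and $\overline H$. By continuity $\overline H$ normalizes $\mathfrak h$. So $H$, and hence $\overline H$, acts trivially on $\mathfrak k/\mathfrak h$, and the orthogonal complement of $\mathfrak h$ in $\mathfrak k$ is central. If it were nonzero, the compact Lie algebra $\mathfrak k$, having rank at most two, would be $\R$, $\R^2$ or $\R\oplus\mathfrak{su}(2)$. This contradicts $\dim\mathfrak k>\dim\mathfrak h\ge4$.
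\end{proof}

\section{Cohomogeneity one coassociative submanifolds}

In an equivariant frame, the fiber coordinates of $f(h,t)=h\cdot c(t)$ depend on $t$ alone. This is what makes $f^*\varphi_\lambda$ simple.

\begin{lem}\label{key}
If $a_1,a_2,a_3$ depend only on $t$, then
\[
\tfrac12f^*\varphi_\lambda=d(s\,\Theta)+s\sum_i da_i\wedge dA_i,\qquad\mbox{where }\ \Theta=\sum_i a_i\,A_j\wedge A_k .
\]
\end{lem}

\begin{proof}
By (\ref{str}), $d\tau=\sum da_i\wedge dA_i+d\Theta$. The forms $\beta_i=a_kA_j-a_jA_k$ satisfy $\beta_j\wedge\beta_k=a_i\Theta$ and $\beta_1\wedge\beta_2\wedge\beta_3=0$. Since $b_i=da_i+\beta_i$ and $da_i\wedge da_j=0$, we get
\[
b_1\wedge b_2\wedge b_3=\sum a_i\,da_i\wedge\Theta=2s^3\,ds\wedge\Theta .
\]
Now substitute in Proposition \ref{BS}.
\end{proof}

Since the forms $\sigma_{jk}$ are closed, the lemma specializes as follows.

\begin{cor}
If $A_i=u_i(t)\sigma_i$, then
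\begin{equation}\label{diag}
\tfrac12f^*\varphi_\lambda=\sum_i\big(d(s\,a_iu_ju_k)-s\,u_i\,da_i\big)\wedge\sigma_{jk}.
\end{equation}
If the $A_i$ are given by (\ref{A1}), with $x_1,w$ depending only on $t$, and $a_3=0$, then
\begin{equation}\label{red}
\tfrac12f^*\varphi_\lambda=\big(s\,da_1-d(sa_1w^2)\big)\wedge\sigma_{23}-a_2\,d(sw)\wedge\sigma_{12}+d(sa_2wx_1\,d\theta\wedge\sigma_2).
\end{equation}
\end{cor}

Below, we check $\varphi_\lambda=0$ along the 3-dimensional orbits. It then holds at the remaining smooth points by continuity.

\subsection{$\SO(3)\times\SO(2)$-action}

\begin{proof}[Proof of Theorem \ref{thm32}]
Write $a=a_1$ and $P(a)=\int_0^a(\lambda+y^2)^{1/4}dy$, so that $G=2(P-asw^2)$. As $a_2=0$, formula (\ref{red}) reads $f^*\varphi_\lambda=dG\wedge\sigma_{23}$, which vanishes when $G$ is constant.

The data $(n_1,z=we^{\ii\theta},a)$ identify the part $x_1>0$ of $M_C$ with $S^2\times\Sigma_C$, where
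\[
\Sigma_C=\{(z,a);\ |z|<1,\ P(a)-as|z|^2=C/2\}.
\]
This is a smooth surface. Indeed, the $a$-derivative of the defining function is $s(1-|z|^2)>0$ where $az=0$, and its $z$-derivative is nonzero elsewhere. Hence $M_C$ is coassociative.

A value $a>0$ determines $|z|$, and it occurs on $\Sigma_C$ exactly when
\[
P(a)-as<C/2\le P(a),
\]
with equality exactly when $z=0$. On $[0,\infty)$ the function $P$ increases from $0$ to $\infty$. The function $P-as$ has derivative $-a^2/(2s^3)$ and decreases from $0$ to $-\infty$. So $\Sigma_C\cap\{a>0\}$ is a plane if $C>0$ and an open cylinder if $C\le0$. The map $a\mapsto-a$ exchanges $\Sigma_C$ and $\Sigma_{-C}$. Finally, $a=0$ occurs only for $C=0$, where it gives the zero section.
\end{proof}

\subsection{$\SU(2)$-action}

\begin{proof}[Proof of Theorem \ref{thmsu2}]
Put $Q(r)=\int_0^{\sqrt r}(\lambda+y^4)^{1/8}dy$. Then $F=6(Q-u\sqrt{rs})$ and $Q'=\frac12\sqrt{s/r}$. For $a_i=rv_i$ with $r>0$, the coefficients in (\ref{diag}) are, by (\ref{A2}), constant multiples of
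\[
d(rsu^2)-su\,dr=2u\sqrt{rs}\;d\big(u\sqrt{rs}-Q\big).
\]
They vanish when $F$ is constant.

On $\{F=C\}$, a value $r>0$ determines $u=(Q-C/6)/\sqrt{rs}$, and $0\le u\le1$ means
\[
Q-\sqrt{rs}\le C/6\le Q .
\]
The function $Q$ increases from $0$ to $\infty$. The function $Q-\sqrt{rs}$ has derivative $-r^{3/2}/(4s^{7/2})$ and decreases from $0$ to $-\infty$. The orbits with $0<u<1$ are copies of $S^3$. If $C=0$, every $r>0$ occurs, with $0<u<1$, and $r=0$ gives the zero section.

If $C\ne0$, then $r$ ranges over a half-line $[r_0,\infty)$ with $r_0>0$, and $0<u<1$ for $r>r_0$. The end $r=r_0$ lies over the pole $x_5=-1$ if $C>0$, and over $x_5=1$ if $C<0$. At these poles the frame is $(\mp q,\epsilon_1q,\epsilon_2q,\epsilon_3q)$. Regard $v$ as an imaginary quaternion. Up to sign, $\sum v_i\omega_i$ is then the K\"ahler form of left multiplication by $v$ at $x_5=-1$, and of right multiplication by $\bar qvq$ at $x_5=1$. Trivialize the bundle by radial parallel transport from the pole. Since the frame is parallel along meridians, $M_{C,v}$ is given near the end by
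\[
\{(x_1q,\,rv)\}\quad(C>0),\qquad\{(x_1q,\,r\,\bar qvq)\}\quad(C<0).
\]
Here $r$ is a smooth positive function of $x_1^2$, because $\partial F/\partial r\ne0$ at the end. The first set is a smooth graph over a 4-ball. The second is a smoothly embedded disc bundle associated with the Hopf fibration $q\mapsto\bar qvq$. The rest of $M_{C,v}$ is the product of $S^3$ and a half-line, so we obtain $\R^4$ and $\mathcal O_{\mathbb CP^1}(-1)$, respectively.
\end{proof}

\subsection{$\SO(3)\times\{I_2\}$-action}

\begin{proof}[Proof of Theorem \ref{thmso3}]
The first two equations say that $swe^{\ii\theta}$ is one of the $1$, $2$ or $4$ numbers $\pm C^{1/4}\pm\ii D^{1/4}$. Fix one of them, taking $\theta=0$ if it is zero, and let $N$ be the corresponding open and closed subset of $M_{C,D,E}$. On $N$ both $\theta$ and $sw$ are constant, so the last two terms of (\ref{red}) vanish. So does the first, since $x_1^2+w^2=1$ gives
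\[
s\,da_1-sw\,d(a_1w)=sx_1\,d(a_1x_1)=0 .
\]

The set $N$ lies over the hemisphere $\{(y,\sqrt{1-|y|^2}e^{\ii\theta});\ y\in\R^3,\ |y|\le1\}$. Identify $\R^3$ with the fiber over $y=0$ by $n\mapsto *_{\R^3}n+n\wedge e^3$, and trivialize by radial parallel transport. Our frame is radially parallel, and $(\omega_1,\omega_2,\omega_3)$ becomes $(n_1,n_3,n_2)$. With $\kappa=\sqrt C+\sqrt D$ and $\eta(r)=1-\kappa/\sqrt{\lambda+r^2}$, we obtain
\[
N=\{(y,\xi)\in\R^3\times\R^3;\ \langle y,\xi\rangle=E,\ |y|^2=\eta(|\xi|)\}.
\]
If $\kappa=0$, this is an affine bundle over $S^2$ modeled on $TS^2$. Let $\kappa>0$. The two equations have gradients $(\xi,y)$ and $(2y,-\kappa s^{-6}\xi)$. These are independent unless $y=\xi=0$, because the linear map $(\alpha,\beta)\mapsto(2\beta,-\kappa s^{-6}\alpha)$ has no real eigenvalue. So $N$ is smooth away from the origin. It contains the origin exactly when $E=0$ and $\kappa=\sqrt\lambda$.

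The value of $r=|\xi|$ determines the Gram matrix of $y$ and $\xi$, and hence the orbit. It occurs exactly when $\eta(r)\ge0$ and $r^2\eta(r)\ge E^2$. Since $\eta$ increases strictly to $1$, this defines a half-line $[r_0,\infty)$, and $y,\xi$ are dependent only at $r=r_0$. Therefore $N$ is $\SO(3)\times[r_0,\infty)$ with the boundary collapsed onto the last orbit. If that orbit is not the origin, the collapsing map is the unit tangent bundle $\SO(3)\to S^2$, and $N\cong TS^2$. Otherwise $N$ is homeomorphic to the cone over $\SO(3)$.

In the last case $N=\{(\sqrt{\eta(r)}\,n_1,\,rn_3)\}$, and $\sqrt{\eta(r)}=r/\sqrt{2\lambda}+O(r^3)$ extends to a smooth odd function. So the singularity is conical. As $\kappa\to\sqrt\lambda$ with $E=0$, the smooth members converge smoothly to $N$ away from the origin, by the implicit function theorem. They also converge as currents. Indeed, $|y|$ is monotone in $r$, so their parts with $r\le\varepsilon$ have volume $O(\varepsilon)$ in the limit.
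\end{proof}

\subsection{Irreducible $\SO(3)$-action}

\begin{proof}[Proof of Theorem \ref{thmirr}]
The eigenvalues $\ell_i$ are distinct when $|x_5|<1/2$. So the orbit directions project isomorphically onto the span of $e_1,e_2,e_3$, while $\dot c\neq0$ projects to a multiple of $e_0$. Hence $f$ is an immersion. By (\ref{A3}), formula (\ref{diag}) applies with $u_i=-p_i$, and $f^*\varphi_\lambda=0$ is exactly (\ref{irrode}).
\end{proof}

\begin{rem}\label{compare}
We check that Theorems \ref{thm32}--\ref{thmirr} are Theorems 1.2--1.5 of \cite{K}, where a single frame is used for all the actions.

In Theorems \ref{thm32} and \ref{thmso3}, the two frames have the same $\omega_1$. The stabilizer of the base point rotates $\omega_2$ and $\omega_3$, so the sets agree. In Theorem \ref{thmsu2}, Kawai's fiber coordinates are our $(-a_3,a_2,a_1)$, which only relabels $v$. His functions $G$ and $F$ are equal to ours, as one sees by integrating
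\begin{align*}
2(\lambda+y^2)^{1/4}&=\frac{d}{dy}\big(y(\lambda+y^2)^{1/4}\big)+\frac{y^2+2\lambda}{2(\lambda+y^2)^{3/4}},\\
6(\lambda+y^4)^{1/8}&=4\frac{d}{dy}\big(y(\lambda+y^4)^{1/8}\big)+\frac{2\lambda}{(\lambda+y^4)^{7/8}} .
\end{align*}

In Theorem \ref{thmirr}, his fiber coordinates are our $(-a_3,a_1,-a_2)$. His three equations are (\ref{irrode}) for $i=3,1,2$, multiplied by $4/s$, $4/s$, $2/s$. To see this, use $4\dot s/s=\frac{d}{dt}\log(\lambda+r^2)$ and
\begin{align*}
p_1p_2+p_3&=2x_1(x_1-\sqrt3x_5), & p_3p_1+p_2&=3x_5^2-x_1^2,\\
p_2p_3+p_1&=2x_1(x_1+\sqrt3x_5), & p_3p_1&=-2(1+x_5)(1-2x_5).
\end{align*}
The range $0\le x_1\le\sqrt3/2$ printed in his statement is incompatible with $|x_5|<1/2$. We have taken the range $x_1>0$ used in his proof.
\end{rem}

\end{document}
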